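# A short proof of the classification of cominuscule geometries with $c_1<0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKay proved that a compact complex manifold with $c_1<0$ carrying a holomorphic cominuscule geometry is locally Hermitian symmetric, and that its normal cominuscule geometries are standard. We give a short proof, uniform in the model. One integration by parts computes the Kähler–Einstein curvature, and another determines the normal geometries.

## 1. The theorem

A *cominuscule variety* is $X=G/P$, where $G$ is a connected complex semisimple group acting effectively (so $G$ is adjoint), and
$$\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1,\qquad \mathfrak p=\mathfrak g_0\oplus\mathfrak g_1,\qquad P=G_0\ltimes\exp\mathfrak g_1 .$$
The first decomposition is a Lie algebra grading, and $G_0$ is connected.

A *cominuscule geometry* on $M$ is a holomorphic Cartan geometry $(E\to M,\omega)$ with such a model. Write $\omega=\theta+\omega_0+\omega_1$ and $T=T^{1,0}M$. At each point of $E$, the form $\theta$ gives a frame $T_m\to\mathfrak g_{-1}$. These frames form the *underlying $G_0$-structure*.

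The Killing form $B$ identifies $\mathfrak g_1$ with $\mathfrak g_{-1}^*$. Let $e_l\in\mathfrak g_{-1}$ and $e^l\in\mathfrak g_1$ be dual bases. For linear maps $s:\mathfrak g_{-1}\to\mathfrak g$ and $\kappa:\Lambda^2\mathfrak g_{-1}\to\mathfrak g$, put
$$\partial s(x,y)=[x,s(y)]-[y,s(x)],\qquad \partial^*s=\sum_l[e^l,s(e_l)],\qquad \partial^*\kappa(x)=\sum_l[e^l,\kappa(e_l,x)].$$
A geometry is *normal* if its curvature $d\omega+\frac12[\omega\wedge\omega]$, regarded through $\theta$ as such a map $\kappa$, satisfies $\partial^*\kappa=0$.

Let $\mathcal S\subset T^*\otimes(E\times_P\mathfrak p)$ be the subbundle defined by $\partial^*s=0$. This is McKay's bundle Ш of trace-free elements, with the trace written invariantly. Its sections are horizontal equivariant 1-forms $s=s_0+s_1$ on $E$.

Let $\Omega=G_{\mathbb R}/K\subset X$ be the noncompact dual of $X$. A compact manifold $\Gamma\backslash\Omega$ with $\Gamma\subset G_{\mathbb R}$ inherits a flat geometry from $X$, which we call *uniformizing*. A geometry is *standard* if, on a finite étale cover, it is a product of a uniformizing geometry and projective connections on compact curves.

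**Theorem.** *Let $M$ be a connected compact complex manifold with $c_1(M)<0$, carrying a cominuscule geometry with model $(G,X)$.*

**(a)** *$M=\Gamma\backslash\Omega$, where $\Omega$ is the noncompact dual of $X$ and $\Gamma\subset G_{\mathbb R}$. Thus $M$ is locally Hermitian symmetric, determines the model up to isomorphism, and carries a normal geometry, the uniformizing geometry $(E,\omega)$.*

**(b)** *After a suitable identification of models, every cominuscule geometry on $M$ has the same $G_0$-structure as $(E,\omega)$. The map $s\mapsto(E,\omega+s)$ is a bijection from the finite-dimensional vector space $H^0(M,\mathcal S)$ to the geometries with this $G_0$-structure, modulo isomorphisms over $\mathrm{id}_M$.*

**(c)** *The geometry $\omega+s$ is normal exactly when $s=\sum q_i$, where the $q_i$ are $\Gamma$-invariant holomorphic quadratic differentials on the one-dimensional factors of $\Omega$.*

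**(d)** *Every normal geometry is standard. If no finite étale cover of $M$ has a curve as a direct factor, the normal geometry is unique.*

This is the main theorem of [M] (Theorem 1) in its strong form (Theorem 8). Two points in the wording of [M] need care.

- The word "unique" in Theorem 1 cannot hold without exception. A curve of genus $g\ge2$ has a $(3g-3)$-dimensional family of projective connections, all flat. Theorem 8 does not assert uniqueness, and (c) says exactly when it holds.
- The identification of models in (b) is necessary. On a product of two curves, one can interchange the factors of $\mathbb P^1\times\mathbb P^1$.

The separate theorem of [M] on $c_1\ge0$ is not treated here.

## 2. Earlier work and what is new

Kobayashi and Ochiai [KO] proved uniformization for irreducible models. Klingler [K] proved rigidity of the flat structures, using a vanishing theorem of Mok. Catanese and Di Scala [CD] characterized quotients of domains without ball factors by holomorphic tensors, using holonomy theory. Simpson [S] gave another route to uniformization, through Higgs bundles and Chern number equalities.

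The simplest proof of the full theorem that I know is McKay's, though I could not search the literature. **What is new here is the proof**, together with the exact uniqueness criterion (c).

| Step | Used in [M] | Used here |
|---|---|---|
| Non-projective factors | Berger's holonomy classification; Dynkin diagram cases | Proposition 1 |
| Projective factors | Chern class relations; Chen–Ogiue computation | The same proposition |
| Normal geometries | Normal prolongation theorem; Schwarzian cocycles; Klingler–Mok vanishing | Stokes' theorem and linear algebra |
| Disc factors | Ehresmann–Thurston theorem; Weil rigidity | Zeros of a quadratic differential |

Several ingredients are borrowed. Applying Bochner's formula to the tensor $\tau$ below comes from [KO]. Proposition 1 uses Atiyah's description of curvature as the obstruction to a holomorphic connection, and the classical harmonicity of Einstein curvature. Section 6 reproves McKay's normalization briefly. Lemma 2 is a Hodge–Riemann argument of the kind used by Matsushima–Murakami, Siu, Sampson and Simpson.

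No result of [M] is used. Besides textbook Lie theory and Kähler geometry, we quote two classical theorems, both of which [M] also needs.

**Aubin–Yau [A, Y].** A compact complex manifold with $c_1<0$ has a Kähler metric $h$ with $\operatorname{Ric}=-\frac12h$.

**Cartan–Borel [H, Chapters IV, V, VIII].** A complete simply connected Kähler manifold $\Omega$ with $\nabla R=0$ and negative Ricci curvature is a Hermitian symmetric space $G_{\mathbb R}/K$ of noncompact type. Here $G_{\mathbb R}$ is the identity component of the isometry group, and $K$ is the compact connected stabilizer of a point $o$. The group $G_{\mathbb R}$ is adjoint semisimple and acts holomorphically. Its elements induce the parallel transports along geodesics. Its Lie algebra is
$$\mathfrak g_{\mathbb R}=\mathfrak k\oplus T_o^{\mathbb R},\qquad \mathfrak k=\operatorname{span}\{R(u,v)\},\qquad [A,u]=Au,\quad [u,v]=-R(u,v).$$
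The Killing form is negative on $\mathfrak k$ and positive on $T_o^{\mathbb R}$. The grading $\mathfrak g_{\mathbb R}\otimes\mathbb C=T_o\oplus\mathfrak k_{\mathbb C}\oplus\overline{T}_o$ defines a cominuscule variety, the *compact dual*, containing $\Omega$ as an open $G_{\mathbb R}$-orbit. All these objects split according to the simple ideals, and the one-dimensional factors of $\Omega$ are discs.

## 3. Algebraic preliminaries

The subspace $\mathfrak g_{-1}+[\mathfrak g_{-1},\mathfrak g_1]+\mathfrak g_1$ is an ideal. Its orthogonal ideal lies in $\mathfrak g_0$, so acts trivially on $X$ and is zero. Hence $\mathfrak g_0=[\mathfrak g_{-1},\mathfrak g_1]$.

An element of $G_0$ acting trivially on $\mathfrak g_{-1}$ acts trivially on its dual $\mathfrak g_1$, hence on $\mathfrak g$. We therefore regard $G_0$ as a subgroup of $GL(\mathfrak g_{-1})$, and write $\operatorname{tr}$ for the trace on $\mathfrak g_{-1}$.

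For each simple ideal $\mathfrak g^i$, the $\mathfrak g_0$-module $\mathfrak g^i_{-1}$ is irreducible, because any lowest weight vector in it is a lowest weight vector of $\mathfrak g^i$.

Define the $G_0$-invariant tensor
$$\tau:\mathfrak g_{-1}^*\to\mathfrak g_{-1}^*\otimes\operatorname{End}\mathfrak g_{-1},\qquad \tau(\xi)(x)=[x,\xi].$$
Let $Z\in\mathfrak g_0$ be the element acting as $j$ on $\mathfrak g_j$. For $A\in\mathfrak g_0$ we have $B(Z,A)=-2\operatorname{tr}A$ and $B(\sum[e^l,e_l],A)=-\operatorname{tr}A$. So $\sum[e^l,e_l]=Z/2$. Invariance of $B$ and $[\mathfrak g_1,\mathfrak g_1]=0$ now give
$$\operatorname{tr}\big(\tau(\xi)(x)\big)=\tfrac12\xi(x),\qquad \partial^*\tau(\xi)=\tfrac12\xi. \tag{1}$$

*The group $G_0$ is the identity component of the stabilizer of $\tau$.* Indeed, if $A\in\operatorname{End}\mathfrak g_{-1}$ annihilates $\tau$, then $[A,[x,\xi]]=[Ax,\xi]+[x,A\xi]$. So $A$ induces a derivation of $\mathfrak g$ preserving the grading. This derivation is inner and commutes with $\operatorname{ad}Z$, so $A\in\mathfrak g_0$.

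Finally, multiply a local section of $E$, or a bundle map into $E$, on the right by $\exp\varphi$, where $\varphi$ has values in $\mathfrak g_1$. The pulled-back Cartan connection changes from $\omega$ to $\operatorname{Ad}(\exp(-\varphi))\omega+d\varphi$. Thus
$$\theta\mapsto\theta,\qquad \omega_0\mapsto\omega_0+\tau(\varphi)(\theta). \tag{2}$$

## 4. The Kähler–Einstein curvature

Fix the Aubin–Yau metric $h$, extended complex bilinearly, with Levi-Civita connection $\nabla$ and curvature $R$. In a unitary frame $v_l$ of $T$, the Einstein equation reads
$$\operatorname{tr}_T R(x,\bar y)=-\tfrac12h(x,\bar y),\qquad \sum_lR(v_l,\bar v_l)=-\tfrac12\mathrm{Id}_T.$$
For a holomorphic section $t$ of $T^{\otimes p}\otimes T^{*\otimes q}$, Bochner's formula is therefore
$$\int_M|\nabla t|^2=\int_M\sum_l\langle R(v_l,\bar v_l)t,t\rangle=\frac{q-p}{2}\int_M|t|^2. \tag{3}$$
So holomorphic tensors with $p=q$ are parallel, and holomorphic vector fields vanish.

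Now take any cominuscule geometry on $M$. Its $G_0$-structure turns $\tau$ into a holomorphic map $T^*\to T^*\otimes\operatorname{End}T$, which is parallel by (3). Put $\bar y^\flat=h(\cdot,\bar y)\in T^*$.

**Proposition 1.** *For $x,y\in T$ we have $R(x,\bar y)=-\tau(\bar y^\flat)(x)$. In particular, $\nabla R=0$.*

*Proof.* On $T^*\otimes\operatorname{End}T$ define
$$\Pi(A)=A-2\tau(\operatorname{tr}A),$$
with the trace taken on $\operatorname{End}T$. The map $\Pi$ is holomorphic and parallel, and $\Pi\circ\tau=0$ by (1). Put
$$W_{\bar y}=\Pi\big(R(\cdot,\bar y)\big)=R(\cdot,\bar y)+\tau(\bar y^\flat).$$
We show that $W$ is both $\bar\partial$-exact and coclosed.

A local holomorphic section $\sigma$ of $E$ defines a holomorphic connection $\nabla^\sigma$ on $T$, equal to $d+\sigma^*\omega_0$ in the frame $\sigma^*\theta$. The difference $A^\sigma=\nabla-\nabla^\sigma$ is a smooth local section of $T^*\otimes\operatorname{End}T$. In a holomorphic frame, $R$ is $\bar\partial$ of the connection matrix of $\nabla$. The matrix of $\nabla^\sigma$ is holomorphic, so
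$$R(\cdot,\bar y)=-\nabla_{\bar y}A^\sigma .$$
Multiplying $\sigma$ by a $G_0$-valued function does not change $\nabla^\sigma$. Multiplying it by $\exp\varphi$ adds $\tau(\varphi)$, by (2). Hence the $\Pi(A^\sigma)$ glue to a global smooth section $A$, and
$$W_{\bar y}=-\nabla_{\bar y}A.$$

Since $R$ has type $(1,1)$, the second Bianchi identity and the Einstein equation give
$$\sum_l(\nabla_{v_l}R)(x,\bar v_l)=\sum_l(\nabla_xR)(v_l,\bar v_l)=0 .$$
As $\Pi$ is parallel, $\sum_l(\nabla_{v_l}W)_{\bar v_l}=0$. Integrating by parts,
$$\int_M|W|^2=-\int_M\sum_l\langle\nabla_{\bar v_l}A,W_{\bar v_l}\rangle=\int_M\Big\langle A,\sum_l(\nabla_{v_l}W)_{\bar v_l}\Big\rangle=0 .$$
So $W=0$. Since $\tau$ and $h$ are parallel, so is $R$. ∎

## 5. Proof of (a)

By Proposition 1, the universal cover of $M$ is a Hermitian symmetric space $\Omega=G_{\mathbb R}/K$ of noncompact type. Let $\Gamma$ be the deck group and $F$ the lift to $\Omega$ of the given $G_0$-structure.

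**The model.** Identify $T_o$ with $\mathfrak g_{-1}$ by a frame in $F$, and $\overline T_o$ with $\mathfrak g_1$ by $\bar y\mapsto\bar y^\flat$. Since $\mathfrak k\subset\mathfrak u(T_o)$, the algebra $\mathfrak k_{\mathbb C}$ embeds in $\operatorname{End}T_o$ and acts dually on $\overline T_o$. Proposition 1 says
$$-R(x,\bar y)=[x,\bar y^\flat].$$
Hence $\mathfrak k_{\mathbb C}=[\mathfrak g_{-1},\mathfrak g_1]=\mathfrak g_0$, and our identifications form an isomorphism of graded Lie algebras $\mathfrak g_{\mathbb R}\otimes\mathbb C\cong\mathfrak g$. This identifies $(G,X)$ with the compact dual of $\Omega$.

**The $G_0$-structure.** By Section 3, $F$ is a connected component of the bundle of frames in which $\tau$ has its model form. As $\tau$ is parallel, parallel transport preserves $F$. The $G_0$-structure induced by $\Omega\subset X$ is $G_{\mathbb R}$-invariant, so it too is preserved by parallel transport along geodesics. The two structures agree at $o$, hence everywhere.

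**The deck group.** Given $\gamma\in\Gamma$, choose $g\in G_{\mathbb R}$ with $g\gamma(o)=o$. The holomorphic isometry $g\gamma$ preserves $F$, so its derivative at $o$ lies in $G_0\cap U(T_o)$. This group is $K$, by the polar decomposition $G_0=K\exp(i\mathfrak k)$. An isometry is determined by its 1-jet, so $g\gamma\in K$ and $\gamma\in G_{\mathbb R}$.

This proves (a). The argument applies to every cominuscule geometry on $M$, with the same $h$ and $o$, so it also proves the first sentence of (b). ∎

From now on, $(E,\omega)$ denotes the uniformizing geometry. Thus $E=\Gamma\backslash G_{\mathbb R}P$, and $\omega$ is induced by the Maurer–Cartan form of $G$.

## 6. Proof of (b)

Let $(E',\omega')$ have the same $G_0$-structure as $(E,\omega)$. Lifting a local section of that structure to both bundles gives a local holomorphic $P$-bundle isomorphism $f:E\to E'$ with $f^*\theta'=\theta$. The form $s=f^*\omega'-\omega$ is horizontal, equivariant and $\mathfrak p$-valued.

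The other such isomorphisms are $f\cdot\exp\varphi$, where $\varphi$ is a local holomorphic section of $E\times_P\mathfrak g_1=T^*$. By (2) and (1), this replacement adds $\varphi/2$ to $\partial^*s=\partial^*s_0$. So exactly one local choice of $f$ gives $\partial^*s=0$.

By uniqueness these choices glue. Thus $(E',\omega')$ is isomorphic over $\mathrm{id}_M$ to $(E,\omega+s)$ for exactly one $s\in H^0(M,\mathcal S)$.

Conversely, for any such $s$, the form $\omega+s$ is equivariant and agrees with $\omega$ both on vertical vectors and modulo $\mathfrak p$. So it is a Cartan connection with the same $G_0$-structure. ∎

## 7. Proof of (c)

A bar now denotes conjugation of $\mathfrak g$ with respect to $\mathfrak g_{\mathbb R}$. The three summands $\mathfrak g_j$ are orthogonal for the Hermitian form $B(a,\bar b)$, which is positive on $\mathfrak g_{\pm1}$ and negative on $\mathfrak g_0$. Reversing its sign on $\mathfrak g_0$ gives an inner product $\langle\ ,\ \rangle$.

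Choose the $e_l$ orthonormal. Then $e^l=\bar e_l$, and invariance of $B$ shows that $\operatorname{ad}e^l$ is the adjoint of $\operatorname{ad}e_l$. Hence, for any linear $t:\mathfrak g_{-1}\to\mathfrak g$,
$$\langle\partial^*\partial t,t\rangle=\tfrac12\sum_{k,l}|\partial t(e_l,e_k)|^2. \tag{4}$$

**Lemma 2.** *Let $s\in H^0(M,\mathcal S)$ with $\omega+s$ normal. Suppose that either $j=0$, or $j=1$ and $s_0=0$. Then*
$$\partial s_j=0,\qquad ds_j+[\omega_0\wedge s_j]=0,\qquad [\mathfrak g_1,s_j]=0 .$$

*Proof.* Since $\omega$ is flat, the curvature of $\omega+s$ is $ds+[\omega\wedge s]+\frac12[s\wedge s]$. Its $\mathfrak g_{j-1}$-component is $[\theta\wedge s_j]$, that is, $\partial s_j$. Normality gives $\partial^*\partial s_j=0$, so $\partial s_j=0$ by (4).

The form $s_j$ is horizontal, $G_0$-equivariant and $\exp\mathfrak g_1$-invariant. Hence the holomorphic 2-form
$$\alpha=ds_j+[\omega_0\wedge s_j]$$
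is horizontal. Writing $\theta=\sum\theta^le_l$, it is therefore a combination of the $\theta^k\wedge\theta^l$.

Restrict all forms to the principal $K$-bundle $\Gamma\backslash G_{\mathbb R}\subset E$ over $M$. There the $\theta^l$ form a unitary coframe, and $\omega=\theta+\omega_0+\bar\theta$ has values in $\mathfrak g_{\mathbb R}$. The operator $D=d+[\omega\wedge\cdot\,]$ commutes with conjugation, preserves $B$, and satisfies $D^2=0$. Since $[\theta\wedge s_j]=0$,
$$Ds_j=\alpha+\beta,\qquad \beta=[\bar\theta\wedge s_j]=\sum_{k,l}[e^l,s_j(e_k)]\,\bar\theta^l\wedge\theta^k .$$
The form $\alpha$ has type $(2,0)$ and values in $\mathfrak g_j$. The form $\beta$ has type $(1,1)$ and values in $\mathfrak g_{j+1}$, where $\mathfrak g_2=0$. Moreover $\beta$ is primitive, because its trace is $\partial^*s_j=0$. It remains to show that $\alpha=\beta=0$.

If $n=\dim M=1$, all $(2,0)$-forms and primitive $(1,1)$-forms vanish. Suppose $n\ge2$, and let $\eta$ be the Kähler form. The 3-form $B(s_j\wedge\overline{Ds_j})$ is horizontal and $K$-invariant, so it descends to $M$. Its differential is $B(Ds_j\wedge\overline{Ds_j})$. By Stokes' theorem,
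$$0=\int_MB(\alpha\wedge\bar\alpha)\wedge\eta^{n-2}+\int_MB(\beta\wedge\bar\beta)\wedge\eta^{n-2}.$$
For a nonzero scalar 2-form $\psi$ at a point, $\psi\wedge\bar\psi\wedge\eta^{n-2}$ is positive if $\psi$ has type $(2,0)$, and negative if $\psi$ is primitive of type $(1,1)$.

If $j=0$, the signs of $B(a,\bar a)$ on $\mathfrak g_0$ and $\mathfrak g_1$ make both integrands negative definite. If $j=1$, then $\beta=0$ and the first integrand is positive definite. In both cases $\alpha=\beta=0$. ∎

Now let $\omega+s$ be normal. Since $\mathfrak g_0$ acts faithfully on $\mathfrak g_1$, Lemma 2 with $j=0$ gives $s_0=0$. With $j=1$ it then gives
$$[x,s(y)]=[y,s(x)],\qquad ds+[\omega_0\wedge s]=0. \tag{5}$$

View $s$ as the bilinear form $b(x,y)=B(x,s(y))$. Pairing the first equation of (5) with $A\in\mathfrak g_0$ gives $b(Ax,y)=b(Ay,x)$. We use this three times.

- Taking $A=-Z$ shows that $b$ is symmetric. So every $A\in\mathfrak g_0$ is self-adjoint for $b$.
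- Taking $A$ to be the component of $-Z$ in $\mathfrak g^i$ shows that distinct summands $\mathfrak g^i_{-1}$ are $b$-orthogonal.
- A commutator of elements of $\mathfrak g_0$ is both self-adjoint and skew-adjoint. So $[\mathfrak g_0,\mathfrak g_0]\,\mathfrak g_{-1}\subset\ker b$.

By irreducibility, $[\mathfrak g_0,\mathfrak g_0]\,\mathfrak g^i_{-1}$ is either $\mathfrak g^i_{-1}$ or zero. In the second case $\mathfrak g_0$ acts on $\mathfrak g^i_{-1}$ by commuting operators, so $\dim\mathfrak g^i_{-1}=1$. Consequently, on $\Omega$,
$$b=\sum_i q_i,\qquad q_i=f_i\,dz_i^2,$$
where the $z_i$ are coordinates on the disc factors and the $f_i$ are holomorphic on $\Omega$.

The uniformizing geometry on $\Omega$ is a product. In a product local section, the $\mathfrak g^i$-components of $\theta$ and $\omega_0$ for a disc factor are functions of $z_i$ times $dz_i$. The second equation of (5) therefore reads $df_i\wedge dz_i=0$, so $f_i$ depends only on $z_i$. Each $q_i$ is $\Gamma$-invariant, because $G_{\mathbb R}$ does not permute the factors.

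Conversely, for any such $q_i$, the geometry $\omega+\sum q_i$ lifts to a product of projective connections on discs and flat geometries on the other factors. A holomorphic Cartan geometry on a curve is flat, since its curvature is a $(2,0)$-form. So the product is flat, hence normal. ∎

## 8. Proof of (d)

Consider a normal geometry $\omega+\sum q_i$. If all $q_i$ vanish, it is the uniformizing geometry. Otherwise let $q=f(z)\,dz^2$ be a nonzero summand, on a disc factor $\Delta$. Write $\Omega=\Delta\times\Omega'$ and $G_{\mathbb R}=\operatorname{Aut}(\Delta)\times G'$. Let $\Gamma_\Delta$ and $\Gamma'$ be the two projections of $\Gamma$.

**The group $\Gamma_\Delta$ is discrete.** It acts cocompactly on $\Delta$ and preserves the function $|f(z)|(1-|z|^2)^2$, which therefore attains a minimum. If $f$ had no zero, the logarithm of this function would be strictly superharmonic, a contradiction.

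So the zeros of $f$ form a nonempty discrete invariant set. It has at least two points, because a cocompact group of isometries of $\Delta$ has no common fixed point. An element of $\Gamma_\Delta$ close enough to the identity fixes two chosen zeros, and so is the identity.

**The group $\Gamma'$ is discrete.** The group $N=\Gamma\cap G'$ acts freely on $\Omega'$. The quotient $N\backslash\Omega'$ is a general fibre of $M\to\Gamma_\Delta\backslash\Delta$, so it is compact. It is also Kähler–Einstein with negative Ricci curvature.

The normalizer $L$ of $N$ in $G'$ is a closed subgroup containing $\Gamma'$. Its identity component centralizes the discrete group $N$. So the Lie algebra of $L$ gives holomorphic vector fields on $N\backslash\Omega'$, and these vanish by (3). Hence $L$ and $\Gamma'$ are discrete.

**Splitting.** Being cocompact, $\Gamma$ has finite index in the discrete group $\Gamma_\Delta\times\Gamma'$. Therefore $(\Gamma\cap\operatorname{Aut}\Delta)\times N$ has finite index in $\Gamma$. The corresponding finite étale cover of $M$ is $C\times(N\backslash\Omega')$, where $C$ is a compact curve.

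On this cover, our geometry is the product of a projective connection on $C$ and a geometry of the same form on $N\backslash\Omega'$, with one fewer nonzero $q_i$. By induction, it is standard.

Finally, if no finite étale cover of $M$ has a curve as a direct factor, this argument shows that every $q_i$ vanishes. The uniformizing geometry is then the only normal one. ∎

## References

Bibliographic details are from memory.

- **[A]** T. Aubin, *Équations du type Monge–Ampère sur les variétés kählériennes compactes*, Bull. Sci. Math. 102 (1978).
- **[CD]** F. Catanese and A. J. Di Scala, *A characterization of varieties whose universal cover is a bounded symmetric domain without ball factors*, Adv. Math. 257 (2014).
- **[H]** S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.
- **[K]** B. Klingler, *Un théorème de rigidité non-métrique pour les variétés localement symétriques hermitiennes*, Comment. Math. Helv. 76 (2001).
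- **[KO]** S. Kobayashi and T. Ochiai, *Holomorphic projective structures on compact complex surfaces*, Math. Ann. 249 (1980); *Holomorphic structures modeled after compact Hermitian symmetric spaces*, in *Manifolds and Lie Groups*, Birkhäuser, 1981; *Holomorphic structures modeled after hyperquadrics*, Tôhoku Math. J. 34 (1982).
- **[M]** B. McKay, *Holomorphic geometric structures on Kähler–Einstein manifolds*, arXiv, August 2013.
- **[S]** C. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988).
- **[Y]** S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation I*, Comm. Pure Appl. Math. 31 (1978).
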